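\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title[Sharp bounds for character sums of the resultant]{Colliding configurations, shuffle subalgebras, and sharp bounds for character sums of the resultant}
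\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\chi$ be a character of $\mathbb{F}_q^\times$ of order $d$. We bound the sum of $\chi$ of the resultant over pairs of monic square-free polynomials of degrees $n\ge m$ by $2^{n+m+1}q^{(n+m+1)/2+m/d}$. When $n=m$ is divisible by $d$, we show that the sum is asymptotic to $-q^{n+n/d}$ for large $q$. When $d\ge3$ is a prime power, we lower the exponent to $(\frac14+\epsilon)n+(\frac34+\frac1d)m+O(1)$, which is optimal among exponents linear in $n$ and $m$. The proofs express the terms of the square-free sieve through the homology of a subalgebra of a quantum shuffle algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{resultant} of the monic polynomials $f=\prod_i(t-z_i)$ and $g=\prod_j(t-z'_j)$ is
\[\cR(f,g)=\prod_{i,j}(z_i-z'_j).\]
Over a finite field, a multiplicative character of $\cR(f,g)$ is, up to sign, a power residue symbol of $f$ modulo $g$. Fix a character $\chi$ of $\mathbb{F}_q^\times$ of order $d\ge2$, put $\chi(0)=0$, and consider
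\[F_\chi(n,m,q)=\sum_{f,g}\chi(\cR(f,g)),\]
summed over monic square-free $f,g\in\mathbb{F}_q[t]$ of degrees $n$ and $m$. Exchanging $n$ and $m$ changes the sum at most by a sign, so we assume $n\ge m\ge1$.

Answering a question of Ellenberg and Shusterman, Hoang \cite[Theorem 1.1]{Hoa23} bounded this sum by a constant times $4^{n+m}q^{n/2+m}$, with an extra factor $q^{1/2}$ when $d=2$. Weil's Riemann hypothesis, applied to each $g$ separately, gives the exponent $(n+5m-1)/4$ for $d\ge3$ and $(3m+1)/2$ for $d=2$ (Proposition~\ref{prop:weil}). For $n=m$ all of these exponents are $3n/2+O(1)$. Our first result gives the true exponent on the diagonal for every $d$.

\begin{thm}\label{thm:A}
For every $d\ge2$,
\[|F_\chi(n,m,q)|\le 2^{n+m+1}\,q^{(n+m+1)/2+m/d}.\]
If $d$ divides $n$, then
\[\bigl|F_\chi(n,n,q)+q^{n+n/d}\bigr|\le 2^{2n+1}\,q^{n+n/d-1/2}.\]
\end{thm}

Away from the diagonal there is more than square-root cancellation.

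\begin{thm}\label{thm:B}
Let $d\ge3$ and $0<\epsilon\le\frac14$. There is a constant $C=C(d,\epsilon)$ for which the following hold for all $n,m,q$.
\begin{enumerate}
\item If $d$ is a prime power, then
\[|F_\chi(n,m,q)|\le 2^{n+m+1}\,q^{(\frac14+\epsilon)n+(\frac34+\frac1d)m+C}.\]
\item For arbitrary $d$, the same bound holds with $\frac1d$ replaced by $\frac1{8d\epsilon}$.
\end{enumerate}
\end{thm}

The exponent in (1) cannot be lowered to another linear function of $n$ and $m$, apart from the $\epsilon$.

\begin{prop}\label{prop:opt}
Let $d\ge3$. Suppose that $|F_\chi(n,m,q)|\le C^{n+m}q^{sn+s'm+C}$ for all $n\ge m\ge1$, all $q$, and all $\chi$ of order $d$. Then $s\ge\frac14$ and $s+s'\ge1+\frac1d$. Hence $sn+s'm\ge\frac14n+(\frac34+\frac1d)m$ whenever $n\ge m$.
\end{prop}

These results are proved in Section~\ref{sec:sums}. For $d=2$, Theorem~\ref{thm:A} shows that the elementary exponent $3m/2$ is already optimal in the same sense. The best linear exponent is therefore determined for every prime power $d$. We have not proved Theorem~\ref{thm:B}(1) for the other orders, and we do not claim that its exponent is attained for every ratio $n/m$. As in \cite{Hoa23}, the factor exponential in $n+m$ makes the bounds most useful for large $q$.

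The number $1+\frac1d$ is familiar from the double Dirichlet series of Friedberg--Hoffstein--Lieman \cite{FHL03}, which have no square-free conditions and were computed over $\mathbb{F}_q(t)$ by Chinta--Mohler \cite{CM10}. For Jacobi symbols over $\mathbb{Z}$, the range $n\approx m$ corresponds to the transition studied in \cite{CFS00}. Our method belongs to the line of work that relates configuration spaces to quantum shuffle algebras \cite{ETW17,KS20,Hoa23}; see \cite{SW25} for its connection with multiple Dirichlet series. Ellenberg--Shusterman \cite{ES26} and Ma \cite{Ma26b} prove general vanishing lines for braid group homology. They apply them to power savings for related character sums, including Jacobi symbols and Gauss sums. Ma \cite{Ma26a} shows that Frobenius weights on Hurwitz spaces are often smaller than the cohomological degree suggests. Our sieve exploits the same phenomenon.

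\subsection{Outline of the argument}

We remove both square-free conditions by M\"obius inversion. Each resulting term is a trace on the cohomology of a space of single and double points, colored blue and red, in which points of the same color may collide. A double point adds two to the degree but only one to the dimension, and this is the source of the saving. Section~\ref{sec:strat} describes these spaces.

Their homology is $\Tor$ over a subalgebra $\fH$ of a quantum shuffle algebra. It contains large stable parts, which come from perfect $d$th powers and cancel in the sieve. Section~\ref{sec:hom} shows that what remains is controlled by a smaller algebra $\fK$.

Section~\ref{sec:alg} bounds $\Tor$ over $\fK$. Lyndon words suffice for Theorems~\ref{thm:A} and~\ref{thm:B}(2). For Theorem~\ref{thm:B}(1) we must exclude certain periodic families of classes that Lyndon words allow. We exclude some by reducing modulo the prime dividing $d$ and applying Borel's structure theorem, and the others by a direct computation.

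\section{Stratification of configuration spaces with collisions}\label{sec:strat}

In this section we define the spaces, divide them into cells, and construct the maps that add a point. Fix a prime $\ell\nmid q$ and identify $\kk=\overline{\mathbb{Q}}_\ell$ with $\mathbb{C}$.

\subsection{The spaces and their cells}

Points have four types: $x$ and $X$ are \emph{blue}, and $y$ and $Y$ are \emph{red}. Capital letters stand for double points. A \emph{degree} is a vector $\nu=(\nu_x,\nu_X,\nu_y,\nu_Y)\in\mathbb{N}^4$, and we identify the four letters with the unit vectors. Put
\[n(\nu)=\nu_x+2\nu_X,\qquad m(\nu)=\nu_y+2\nu_Y,\qquad|\nu|=\nu_x+\nu_X+\nu_y+\nu_Y.\]

Let $U_\nu\subset\mathbb{A}^{|\nu|}$ be the space of labelled points, $\nu_a$ of each type $a$, in which no blue point equals a red point. Let $\cR_\nu$ be the product of $(z-z')^{n(a)m(a')}$ over the blue points $z$ and red points $z'$, where $a$ and $a'$ are their types. Let $\cL$ be the pullback along $\cR_\nu$ of the Kummer sheaf of $\chi$.

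The group $\Sigma_\nu=\prod_aS_{\nu_a}$ acts by relabelling. Let $\varepsilon$ be its character that is trivial on the factors for $x,y$ and is the sign on the factors for $X,Y$. We study the isotypic parts
\[M^j_\nu=H_c^{|\nu|+j}(U_{\nu,\overline{\mathbb{F}}_q},\cL)^\varepsilon.\]

\begin{lem}\label{lem:res}
If $d\nmid n(\nu)m(\nu)$, then $M^j_\nu=0$ for all $j$.
\end{lem}

\begin{proof}
Scaling identifies $U_\nu$ with $\mathbb{G}_m\times\{z-z'=1\}$, for one blue point $z$ and one red point $z'$. The sheaf $\cL$ becomes an external product whose first factor is the Kummer sheaf of $\chi^{n(\nu)m(\nu)}$. This factor has no cohomology.
\end{proof}

Over $\mathbb{C}$, group the points of a configuration into \emph{columns} according to their real parts. Read from bottom to top, each column splits into maximal monochromatic \emph{runs}. Fix the ordered list of columns and, in each column, the ordered list of runs, regarded as sets of labels. If there are $j$ columns, these data define a convex open cell of dimension $|\nu|+j$. The union of the cells with at most $j$ columns is closed, so the cells compute Borel--Moore homology.

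Let $U'_\nu\subset U_\nu$ be the locus of pairwise distinct points. Its Fox--Neuwirth cells are obtained by also ordering the points within each run.

\subsection{Adding a point}

The spaces $U_\nu$ and $U'_\nu$ are complements of graphic arrangements, whose flats are the same in every characteristic. Blowing up the flats, including those at infinity, gives compactifications over $\mathbb{Z}[\mu_d,1/d\ell]$ whose boundary is a relative normal crossings divisor \cite{DCP95}. The sheaves $\cL^{\pm1}$ are tame. Their direct images therefore commute with base change and are lisse along the boundary strata, and their cohomology is lisse over the base \cite[Th.~finitude, Appendice]{SGA45}. In particular, $M^j_\nu$ is dual to $H^{\mathrm{BM}}_{|\nu|+j}(U_\nu(\mathbb{C}),\cL^{-1})^\varepsilon$.

Frobenius-equivariant stabilization maps play a similar role in \cite{BDPW23}. Here they have a short construction.

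\begin{lem}\label{lem:stab}
There are Frobenius-equivariant maps
\[\st_x:M^j_\nu\to M^{j+1}_{\nu+x}(1),\qquad\st_y:M^j_\nu\to M^{j+1}_{\nu+y}(1).\]
Their transposes are given by restricting Borel--Moore homology to the open set where the new point is strictly to the right (for $x$) or strictly to the left (for $y$) of all other points.
\end{lem}

\begin{proof}
Write $\iota$ for the inclusion of $U_\nu$ or $U_{\nu+x}$ in its affine space. Let $P\in\mathbb{A}^{|\nu|+1}$ have the new point at $1$ and all other points at $0$. Near $P$ we have $U_{\nu+x}=U_\nu\times\mathbb{A}^1$, and $\cR_{\nu+x}/\cR_\nu$ is a unit with value $1$ at $P$. So the stalk of $R\iota_*\cL^{-1}$ at $P$ is the corresponding stalk for $U_\nu$ at the origin. That stalk is $R\Gamma(U_\nu,\cL^{-1})$, because $U_\nu$ is a cone. Restriction to $P$ thus gives
\[H^i(U_{\nu+x},\cL^{-1})\to H^i(U_\nu,\cL^{-1}).\]
This map is defined over the base, is compatible with base change, and preserves $\varepsilon$-parts. Its Poincar\'e dual is $\st_x$.

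Over $\mathbb{C}$, the part of $U_{\nu+x}$ in a small ball about $P$ includes into the stated open set by a homotopy equivalence. This gives the description of the transpose. For $\st_y$, place the new point at $-1$.
\end{proof}

\section{Subalgebras of quantum shuffle algebras}\label{sec:alg}

In this section we define the algebras $\fH$ and $\fK$ and prove three bounds for the homology of $\fK$: Propositions~\ref{prop:diag}, \ref{prop:general} and~\ref{prop:pp}.

\subsection{The algebras}

Consider an alphabet graded by a lattice with a bicharacter $b$. Its \emph{quantum shuffle algebra} has the words as a basis. The product $u\star v$ is the sum of all shuffles of $u$ and $v$. A shuffle is weighted by the product of $b(a,a')$ over the letters $a$ of $u$ and $a'$ of $v$ such that $a'$ precedes $a$. With the deconcatenation coproduct $\Delta$, this is a braided bialgebra. We put $t_\nu=b(\nu,\nu)$.

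Let $\zeta$ be a primitive $d$th root of unity. Let $\fA$ be the shuffle algebra on $x,X,y,Y$ with
\[b(x,x)=b(y,y)=-1,\qquad b(a,a')=\zeta^{n(a)m(a')}\quad(a\text{ blue},\ a'\text{ red}),\]
and $b=1$ on all other pairs of letters. Then $t_\nu=(-1)^{\nu_x+\nu_y}\zeta^{n(\nu)m(\nu)}$.

\begin{defn}
A word is \emph{sorted} if it contains none of $xx$, $Xx$, $yy$, $yY$. Its monochromatic runs then have the form $X^i$, $xX^i$, $Y^i$ or $Y^iy$. For a sorted word $w$, let $\langle w\rangle$ be the sum of the distinct words obtained by rearranging letters within runs.

Let $\fH$ be the span of all $\langle w\rangle$. Let $\fK'$ be the span of those with $w$ not beginning in $x$. Let $\fK$ be the span of those with $w$ neither beginning in $x$ nor ending in $y$.
\end{defn}

The space $\fH$ is the annihilator of the ideal generated by $xx$, $yy$, $xX-Xx$ and $yY-Yy$ in the dual tensor algebra. These elements are primitive, so $\fH$ is a sub-bialgebra of $\fA$.

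Deleting an initial $x$ and deleting a final $y$ define commuting skew derivations $\partial_x,\partial_y$ of $\fH$. Both have square zero, and $\partial_xx=\partial_yy=1$. We have $\fK'=\ker\partial_x$ and $\fK=\fK'\cap\ker\partial_y$, so these are subalgebras. The Leibniz rule gives
\begin{equation}\label{eq:free}
\fH=\fK'\oplus x\star\fK',\qquad\fK'=\fK\oplus y\star\fK=\fK\oplus\fK\star y.
\end{equation}
Let $\fK_1\subset\fK$ be the part with $\nu_Y=0$, and $\fK_0\subset\fK_1$ the part with $\nu_X=\nu_Y=0$.

\subsection{Estimates for Tor}

All algebras below are connected, multigraded, and finite-dimensional in each degree. We write $\Tor^A_{j,\nu}$ for the part of $\Tor^A_j(\kk,\kk)$ of degree $\nu$. Given a linear function $\phi$ on degrees, the \emph{excess} of $A$ is
\[\ex(A)=\sup\{j-\phi(\nu):\Tor^A_{j,\nu}\ne0\}\ge0.\]
A \emph{twisted tensor product} is a tensor product of graded algebras in which homogeneous elements of different factors commute up to a bicharacter.

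\begin{lem}\label{lem:tools}
\begin{enumerate}
\item For a multiplicative filtration of $A$ that is finite in each degree, $\dim\Tor^A_{j,\nu}\le\dim\Tor^{\gr A}_{j,\nu}$.
\item The $\Tor$ of a twisted tensor product is the tensor product of the $\Tor$'s of its factors.
\item Let $A$ be a free right module over a subalgebra $B$, with homogeneous basis $\{1\}\sqcup G$. If $\Tor^A_{j,\nu}\ne0$, then there are $g_1,\dots,g_r\in G$, with $r\ge0$, such that $\Tor^B_{j-r,\nu-\sum\deg g_i}\ne0$. In particular, $\ex(A)\le\ex(B)$ if $\phi\ge1$ on $G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), filter the bar complex. For (2), the algebra is a cocycle twist of the ordinary tensor product, and a cocycle twist only rescales the basis of the bar complex.

For (3), the relative bar resolution of $\kk$ has terms $A\otimes_BN_r$, where $N_r=(A/B)^{\otimes_Br}\otimes_B\kk$ has basis $G^r$. We have $\Tor^A(\kk,A\otimes_BN_r)=\Tor^B(\kk,N_r)$. Filtering $N_r$ by degree, with trivial modules as quotients, gives the claim.
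\end{proof}

Taking $B=\kk$ shows that $\ex(A)=0$ if $\phi\ge1$ on all nonzero degrees of $A$.

Let $\Gamma_t$ be the shuffle algebra on one letter $z$ with $b(z,z)=t$. It is $\kk[z]$ if $t=1$. If $t$ has order $N\ge2$, it is $\kk[z]/(z^N)\otimes\kk[z']$ with $\deg z'=N\deg z$ \cite{Cal06}. Over any field, the Poincar\'e series of $\Tor$ for the polynomial algebra and the truncated polynomial algebra are
\begin{equation}\label{eq:poinc}
1+Tu\qquad\text{and}\qquad\frac{1+Tu}{1-T^2u^N},
\end{equation}
where $T$ records $j$ and $u$ records the multiple of $\deg z$. Thus these two algebras, and $\Gamma_t$, have finite excess if there is no truncation or if $N\phi(z)\ge2$. They have excess zero if $\phi(z)\ge1$.

\subsection{Lyndon words}

Order the alphabet. A \emph{Lyndon word} is a word that is lexicographically smaller than each of its proper suffixes. Every word is uniquely a nonincreasing concatenation of Lyndon words. The next lemma is standard; compare \cite{Kha99,Lec04}.

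\begin{lem}\label{lem:lyndon}
For the lexicographic filtration, the associated graded of a quantum shuffle algebra is a twisted tensor product of the algebras $\Gamma_{t_l}$, one for each Lyndon word $l$.
\end{lem}

\begin{proof}
By Radford's theorem \cite[Theorem 6.1]{Reu93}, the largest shuffle of a family of Lyndon words is their nonincreasing concatenation, and it arises only by permuting equal words. So the largest shuffle of $u$ and $v$ is the word obtained by merging their lists of Lyndon factors.

Suppose $l$ occurs $a_l$ times in $u$ and $a'_l$ times in $v$. The merged word then has coefficient $\prod_l\binom{a_l+a'_l}{a_l}_{t_l}$, times the values of $b$ on the pairs of unequal factors that cross. Decreasing $u$ or $v$ among words with the same letters decreases every shuffle, so the filtration is multiplicative.
\end{proof}

\begin{cor}\label{cor:betti}
The $\Tor$ of a quantum shuffle algebra on two letters has total dimension at most $2^{k+1}$ in word length $k$.
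\end{cor}

\begin{proof}
At $T=1$, the Poincar\'e series of $\Gamma_t$ is coefficientwise at most $(1-u)^{-1}(1-u^2)^{-1}$. The product over Lyndon words is therefore at most $(1-2u)^{-1}(1-2u^2)^{-1}$, whose $k$th coefficient is less than $2^{k+1}$.
\end{proof}

Now use the order $y<Y<X<x$. The largest word in $\langle w\rangle$ is $w$. The only Lyndon word beginning in $x$ is $x$, and the only one ending in $y$ is $y$. Each forbidden pair of letters ends in $x$ or begins in $y$. It follows that $w$ indexes a basis element of $\fK$ exactly when all its Lyndon factors are sorted and different from $x$ and $y$.

Hence $\gr\fK$ is the twisted tensor product of the $\Gamma_{t_l}$ over these Lyndon words. The algebras $\gr\fK_0$ and $\gr\fK_1$ are products of some of the factors. So $\fK$ is free over $\fK_0$ and over $\fK_1$, with bases given by the words formed from the remaining factors.

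\begin{prop}\label{prop:diag}
Put $\kappa(r)=\lfloor r/d\rfloor+\lceil r/d\rceil$. If $\Tor^\fK_{j,\nu}\ne0$, then
\[j\le\nu_X+\nu_Y+\kappa(\min(\nu_x,\nu_y)).\]
\end{prop}

\begin{proof}
The only Lyndon word for $\fK_0$ is $\alpha=yx$, and $t_\alpha=\zeta$. By \eqref{eq:poinc}, $\Tor^{\fK_0}_{j,r\alpha}\ne0$ implies $j\le\kappa(r)$. Apply Lemma~\ref{lem:tools}(3) to $\fK_0\subset\fK$. Each $g_i$ contains a capital letter, so there are at most $\nu_X+\nu_Y$ of them.
\end{proof}

For the rest of this section fix $\sigma,\omega>0$, and put $h(\nu)=\nu_y-\nu_x$ and
\begin{equation}\label{eq:phi}
\begin{split}
\phi(\nu)&=2(\tfrac14+\sigma)n(\nu)+2(\tfrac34+\omega)m(\nu)-|\nu|\\
&=\tfrac12h(\nu)+2\nu_Y+2\sigma n(\nu)+2\omega m(\nu).
\end{split}
\end{equation}
In a basis word of $\fK$, every $x$ follows a red letter, so $h\ge-\nu_Y$. Hence $\phi\ge1$ on basis words containing $Y$, and Lemma~\ref{lem:tools}(3) gives
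\begin{equation}\label{eq:K1}
\ex(\fK)\le\ex(\fK_1).
\end{equation}
On $\fK_1$ we have $h\ge0$. Only finitely many of its basis words have $\phi<1$, and all of these have $h\le1$.

\begin{prop}\label{prop:general}
If $8d\sigma\omega\ge1$, then $\ex(\fK)<\infty$.
\end{prop}

\begin{proof}
It is enough to check that $N\phi(l)\ge2$ for each Lyndon word $l$ of $\fK_1$ such that $h(l)\le1$ and $t_l$ has order $N\ge2$. Such a word is not $X$, so $n=n(l)$ and $m=m(l)$ are positive. The inequality of arithmetic and geometric means gives $\phi(l)\ge h(l)/2+\sqrt{2nm/d}$.

If $h(l)=0$, then $d\mid Nnm$, and so $N\phi(l)\ge\sqrt{2N}\ge2$. If $h(l)=1$, then $d\mid2Nnm$, and so $N\phi(l)\ge N/2+\sqrt N\ge2$.
\end{proof}

\subsection{Roots of unity of prime power order}

In this subsection $d\ge3$ is a power of a prime $p$, $\omega=1/d$, and $\sigma>0$ is arbitrary.

\begin{prop}\label{prop:pp}
Under these assumptions, $\ex(\fK)<\infty$.
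\end{prop}

We first split $\fK_1$ by a filtration of Harder--Narasimhan type; compare \cite{Rei03}. A \emph{segment} is the word $yX$ followed by a word in $X$ and $\alpha=yx$. Each basis word of $\fK_1$ is uniquely $w=w_0v_1\cdots v_h$, where $w_0$ is a word in $X$ and $\alpha$, the $v_i$ are segments, and $h=h(w)$. Let $\fB\subset\fK_1$ be the subalgebra on which $h=0$.

Put $\theta(\nu)=\nu_x+\sqrt2\,\nu_X$. For $\lambda>0$, let $P_\lambda(w)$ be the maximum of $\theta-\lambda h$ over all prefixes of the words in $\langle w\rangle$. This linear function is positive on $x$, $X$ and $\alpha$, and negative on $y$. So every maximizing prefix is a rearrangement of some $w_0v_1\cdots v_i$.

A prefix of a shuffle is a shuffle of prefixes. Hence, if $\langle w\rangle$ occurs in $\langle u\rangle\star\langle v\rangle$, then
\begin{equation}\label{eq:subadd}
P_\lambda(w)\le P_\lambda(u)+P_\lambda(v).
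\end{equation}
The $\langle w\rangle$ with $P_\lambda(w)=\theta(w)-\lambda h(w)=0$ therefore span a subalgebra $\fD_\lambda$.

\begin{lem}\label{lem:HN}
We have $\ex(\fK_1)\le\ex(\fB)+\sum_\lambda\ex(\fD_\lambda)$.
\end{lem}

\begin{proof}
Take the upper concave envelope of the points $(i,\theta(w_0v_1\cdots v_i))$. Its vertices factor $w$ uniquely as $w_0w_{\lambda_1}\cdots w_{\lambda_r}$, where $\lambda_1>\dots>\lambda_r$ and $\langle w_\lambda\rangle\in\fD_\lambda$. Every such concatenation occurs.

Filter $\fK_1$ by $\int_0^\infty P_\lambda(w)e^{-\lambda}\,d\lambda$. This filtration is multiplicative by \eqref{eq:subadd}. A shuffle survives in the associated graded exactly when \eqref{eq:subadd} is an equality for all $\lambda$.

For all but finitely many $\lambda$, the maximizing prefixes of $u$ and $v$ have unique lengths. Equality then says that the shuffle begins with a shuffle of these prefixes. So the surviving shuffles are those that shuffle $u_0$ with $v_0$, and each $u_\lambda$ with $v_\lambda$, separately. Thus $\gr\fK_1$ is a twisted tensor product of $\fB$ and the $\fD_\lambda$.
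\end{proof}

\begin{lem}\label{lem:B}
We have $\ex(\fB)<\infty$.
\end{lem}

\begin{proof}
Prefixes of words in $\fB$ have $h\ge0$. Suppose a sorted word is written as a shuffle of two such words. Reading from the left, we see that both letters of each $\alpha$ come from the same factor. So $\fB$ is the quantum shuffle algebra on two letters $X$ and $\alpha$. All values of its bicharacter are powers of $\zeta$, with $t_X=1$ and $t_\alpha=\zeta$.

We construct an integral form over $O=\mathbb{Z}_{(p)}[\zeta]$. This is a discrete valuation ring with residue field $\mathbb{F}_p$, in which $\zeta$ reduces to $1$. Let $R_X$ be the $O$-algebra generated by $X$. Let $R_\alpha$ be the $O$-algebra generated by $\alpha$ and $\beta=([d-1]_\zeta!)^2\alpha^d$, where $\alpha^d$ denotes the word of length $d$. Then
\[R_X=O[X],\qquad R_\alpha=O[\alpha,\beta]/(\alpha^{\star d}).\]
Both are preserved by $\Delta$, as one checks on the generators using $\alpha^{\star i}=[i]_\zeta!\,\alpha^i$.

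Each graded piece of these algebras has rank one. It is generated by $c(\rho)\rho$, where $\rho$ is $X^i$ or $\alpha^i$ and $c(\rho)$ is a nonzero scalar. For a word $w$ in $X$ and $\alpha$, let $c(w)$ be the product of the $c(\rho)$ over its maximal blocks $\rho$ of equal letters. Put $\fB_O=\bigoplus_wO\,c(w)w$. This lattice is preserved by $\Delta$.

We now use Feigin's homomorphism (see \cite{Ber96}). Deconcatenate into $2k$ pieces, and project the pieces alternately to words in $X$ and words in $\alpha$. This is an algebra map from $\fB$ to $\mathfrak{T}\otimes_O\kk$, where $\mathfrak{T}$ is the braided tensor product $(R_X\otimes R_\alpha)^{\otimes k}$. It carries $\fB_O$ into $\mathfrak{T}$.

For words of length at most $k$, the images of the elements $c(w)w$ involve disjoint sets of monomials. Each image has a coefficient equal to $1$, obtained by cutting $w$ into its blocks. In these degrees, then, $\fB_O$ is the full preimage of $\mathfrak{T}$ and is a direct summand of it. Consequently $\fB_O$ is a subalgebra, and its reduction $\overline{\fB}$ embeds, in these degrees, in
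\[\mathfrak{T}\otimes_O\mathbb{F}_p=\mathbb{F}_p[X_i,\alpha_i,\beta_i:1\le i\le k]/(\alpha_i^d).\]
Since $k$ is arbitrary, $\overline{\fB}$ is a commutative connected Hopf algebra over $\mathbb{F}_p$. The displayed ring has no relations in degrees with $m<d$. So if $z\in\overline{\fB}$ is homogeneous and nonzero and $z^N=0$, then $Nm(z)\ge d$.

Borel's theorem \cite[Theorem 7.11]{MM65} says that a commutative connected Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras with one generator. Its proof, by induction on degree, applies to our bigrading and gives homogeneous generators. A generator $z$ truncated at height $N$ satisfies $N\phi(z)\ge2Nm(z)/d\ge2$. Only finitely many generators have $\phi<1$. By \eqref{eq:poinc}, $\ex(\overline{\fB})<\infty$.

Finally, the bar complex of $\fB_O$ is finite and free over $O$ in each degree. Therefore $\ex(\fB)\le\ex(\overline{\fB})$.
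\end{proof}

The next lemma is the computation needed for the algebras $\fD_\lambda$.

\begin{lem}\label{lem:inj}
Let $\delta$ be the degree of a segment, with $t_\delta=-1$ and $m(\delta)<d/4$. Let $W$ be the span of the $\langle v\rangle$ for segments $v$ of degree $\delta$. Then multiplication is injective on the symmetric tensors in $W\otimes W$.
\end{lem}

\begin{proof}
For $a\in\{X,\alpha\}$, let $D_a$ delete a final $a$ and kill the words that do not end in $a$. Define
\[\ad_a(v)=a\star v-b(\delta,a)^{-1}\,v\star a\qquad(v\in W).\]
Every nonempty prefix of a word in $W$ has $h\ge1$. So a prefix of degree $\delta-a$ in a shuffle of two such words comes entirely from one of them. Also $b(\delta,\delta-a)=-b(\delta,a)^{-1}$. It follows that, for a symmetric tensor $\tau$, the component of degree $(\delta-a,\delta+a)$ of the coproduct of its product is $(D_a\otimes\ad_a)\tau$.

The maps $D_X$ and $D_\alpha$ have no common kernel on $W$. It therefore suffices to show that $\ad_X$ and $\ad_\alpha$ are injective. Inserting $a$ after a prefix $v'$ contributes the coefficient $b(a,v')-b(v',a)^{-1}$ to $\ad_a$. Let $v\in W$ be nonzero.

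Choose a sorted word $yX^ru$ in $v$ with $r$ maximal, and let $c\ne0$ be its coefficient. By maximality, $yX^{r+1}u$ arises in $\ad_X(v)$ only by inserting $X$ into the first blue run. Its coefficient is $c(r+1)(\zeta^2-1)\ne0$.

Next choose a sorted word $yX\alpha^ru$ in $v$ with $r\ge0$ maximal, and let $c\ne0$ be its coefficient. Suppose that deleting a $y$ and a later $x$ from $yX\alpha^{r+1}u$ leaves a word of $v$. The deleted $y$ is not the first letter, so it belongs to some $\alpha$. The deleted $x$ belongs to the same $\alpha$, since otherwise a nonempty prefix would have $h=0$. By maximality, this $\alpha$ is one of the first $r+1$.

We have $b(\alpha,yX)=-\zeta$ and $b(yX,\alpha)=-\zeta^2$. So the coefficient of $yX\alpha^{r+1}u$ in $\ad_\alpha(v)$ is
\[c\sum_{i=0}^r(\zeta^{-2-i}-\zeta^{1+i})=c\,\zeta^{-r-2}\,[r+1]_\zeta\,(1-\zeta^{r+3}).\]
This is nonzero because $r+3\le m(\delta)+2<d$.
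\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pp}]
By \eqref{eq:K1} and Lemmas~\ref{lem:HN} and~\ref{lem:B}, it remains to show that $\sum_\lambda\ex(\fD_\lambda)$ is finite.

We have $\ex(\fD_\lambda)=0$ unless $\fD_\lambda$ contains a degree $\delta$ with $h(\delta)=1$ and $\phi(\delta)<1$. This happens for only finitely many $\lambda$, and we fix one. Then $m(\delta)<d/4$ by \eqref{eq:phi}. Since $\sqrt2$ is irrational, all degrees of $\fD_\lambda$ are multiples of $\delta$. The degrees $i\delta$ with $i\ge2$ have $\phi\ge1$.

Call a prefix of a word of $\fD_\lambda$ a \emph{cut} if $\theta-\lambda h$ vanishes on it. The cuts of a shuffle are exactly those prefixes that are shuffles of a cut of each factor. This has two consequences. First, deconcatenation at cuts makes $\fD_\lambda$ a braided bialgebra. Second, for the filtration by the number of nonempty cuts, $\gr\fD_\lambda$ is the quantum shuffle algebra whose letters are the words with no proper nonempty cut.

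Let $N$ be the order of $t_\delta=-\zeta^{n(\delta)m(\delta)}$. It is even if $p$ is odd, and it is a power of $2$ if $p=2$. So $N\ne3$. If $N=1$ or $N\ge4$, apply Lemma~\ref{lem:lyndon} to $\gr\fD_\lambda$. The finitely many Lyndon words of degree $\delta$ have $N=1$ or $N\phi(\delta)\ge2$, and all others have $\phi\ge1$. Hence $\ex(\fD_\lambda)<\infty$.

Suppose $N=2$. Graded by $h$, the algebra $\fD_\lambda$ is then a connected Hopf algebra with the usual sign rule. Its part of degree one is the space $W$ of Lemma~\ref{lem:inj}, which consists of primitive elements. The subalgebra $E$ generated by $W$ is the enveloping algebra of the graded Lie algebra $\mathfrak{l}$ generated by $W$, and $\fD_\lambda$ is free over $E$ \cite[Theorems 5.18 and 4.4]{MM65}. The basis elements other than $1$ have $h\ge2$, so $\ex(\fD_\lambda)\le\ex(E)$.

By Lemma~\ref{lem:inj}, the bracket $\Sym^2W\to\mathfrak{l}_2$ is an isomorphism. Filter $E$ by giving $W$ weight $1$ and all other $\mathfrak{l}_i$ weight $2$. Then $\gr E$ is the tensor product of $U(W\oplus\Sym^2W)$ and the free graded-commutative algebra on $\mathfrak{l}_{\ge3}$. The second factor has excess zero. The Chevalley--Eilenberg cochain complex of the first is the Koszul complex of $\Sym(W^*)$ on a basis of all quadrics. Its cohomology is finitely generated and is killed by every quadric, so it is finite-dimensional. Thus $\ex(E)<\infty$.
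\end{proof}

\section{Cellular homology with collisions}\label{sec:hom}

In this section we identify the cellular complex of $U_\nu$ with the bar complex of $\fH$. We then show that $\fK$ measures the failure of stability.

Let $C_\nu$ be the part of degree $\nu$ of the reduced bar complex of $\fH$. It has a basis of tensors $[u_1|\cdots|u_j]$ whose entries are of the form $\langle w\rangle$. Let $\xi_x$ delete the last entry if it is $x$, and kill the tensor otherwise. Let $\xi_y$ do the same with a first entry $y$. Up to signs, these are commuting chain maps.

\begin{prop}\label{prop:cell}
For a suitable primitive root $\zeta$, the dual of $M^j_\nu$ is $H_j(C_\nu)$. The transposes of $\st_x$ and $\st_y$ are induced by nonzero multiples of $\xi_x$ and $\xi_y$.
\end{prop}

\begin{proof}
The system $\cL^{-1}\otimes\varepsilon$ descends to $U'_\nu/\Sigma_\nu$. For suitable $\zeta$, a half twist of two points of type $a$ acts on it by $-b(a,a)$, and a full twist of points of types $a,a'$ acts by $b(a,a')b(a',a)$. Its direct image on the unordered configuration space is thus the part of degree $\nu$ of $V^{\otimes|\nu|}$, where $V$ is spanned by the four letters and has braiding $-b$.

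Ellenberg--Tran--Westerland \cite[Theorem 1.3 and its proof]{ETW17} show that the Fox--Neuwirth complex with these coefficients is the reduced bar complex of $\fA$. A cell corresponds to the tensor of the words read along its columns.

Restricting Borel--Moore chains from $U_\nu$ to $U'_\nu$ is an injective map of cellular complexes. It sends a cell to the sum of the cells obtained by ordering each run. Exchanging adjacent letters $a,a'$ in a run contributes $-b(a,a')$ from the coefficients and $-1$ from the orientation. On $\varepsilon$-parts, the sum over the orderings of a run is therefore the shuffle product of its letters. This is zero if $x$ or $y$ is repeated. Otherwise it is a nonzero multiple of the sum of the rearrangements of the run. So the image is $C_\nu$.

The open sets in Lemma~\ref{lem:stab} are the unions of the cells whose last, or first, column is the new point alone. Restriction to them discards all other cells, which is the effect of $\xi_x$ and $\xi_y$.
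\end{proof}

\begin{prop}\label{prop:cone}
Let $r,r'\ge1$ satisfy $d\nmid(n(\nu)+r)(m(\nu)+r')$, and put
\[\psi^j=(\st_x^r,\st_y^{r'}):M^j_\nu\to M^{j+r}_{\nu+rx}(r)\oplus M^{j+r'}_{\nu+r'y}(r').\]
\begin{enumerate}
\item If $\psi^j$ is not an isomorphism, then $\Tor^\fK_{j',\nu+ix+i'y}\ne0$ for some $i,i'\ge1$ and $j'\ge j+i+i'-2$.
\item If $\st_x^r$ is not an isomorphism on $M^j_\nu$, then $\Tor^{\fK'}_{j',\nu+ix}\ne0$ for some $i\ge1$ and $j'\ge j+i-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Every basis tensor is uniquely $[y|\cdots|y|u_1|\cdots|u_k|x|\cdots|x]$ with $u_1\ne y$ and $u_k\ne x$, where possibly $k=0$. So $\xi_x$ and $\xi_y$ are surjective, and each is surjective on the kernel of any power of the other.

Let $\Lambda_x=\kk\oplus\kk x$ and $\Lambda_y=\kk\oplus\kk y$ be the evident quotient algebras of $\fH$. The two-sided bar complex $B(\Lambda_y,\fH,\Lambda_x)$ is the total complex of the square formed by $\xi_x$ and $\xi_y$. It is therefore quasi-isomorphic to $C^0=\ker\xi_x\cap\ker\xi_y$. By \eqref{eq:free}, $\Lambda_x=\fH\otimes_{\fK'}\kk$ and $\Lambda_y=\kk\otimes_\fK\fK'$, and both extensions are free. Hence
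\[H_*(C^0)=\Tor^\fH(\Lambda_y,\Lambda_x)=\Tor^{\fK'}(\Lambda_y,\kk)=\Tor^\fK(\kk,\kk).\]
In the same way, $H_*(\ker\xi_x)=\Tor^{\fK'}(\kk,\kk)$.

Shift homological degrees so that $\xi_x^r$ and $\xi_y^{r'}$ have degree zero. With suitable signs, these maps give an exact sequence
\[0\to Z\to C_{\nu+rx+r'y}\to C_{\nu+rx}\oplus C_{\nu+r'y}\to C_\nu\to0.\]
The term $C_{\nu+rx+r'y}$ is acyclic by Lemma~\ref{lem:res}. So if $\psi^j$ is not an isomorphism, then $H_{j-1}(Z)$ or $H_{j-2}(Z)$ is nonzero.

Filter $Z$ by the kernels of the powers of $\xi_x$ and $\xi_y$. The quotients are the complexes $C^0_{\nu+ix+i'y}$ for $1\le i\le r$ and $1\le i'\le r'$, with their degree $j'$ placed in degree $j'-i-i'$. This proves (1). The same argument with $0\to\ker\xi_x^r\to C_{\nu+rx}\to C_\nu\to0$ proves (2).
\end{proof}

\section{Bounds on character sums of the resultant}\label{sec:sums}

We now deduce the results of the introduction. We begin by showing that constants depending on $n$ and $m$ need not be tracked. Write $F_k$ for the sum over $\mathbb{F}_{q^k}$, formed with $\chi$ composed with the norm.

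\begin{lem}\label{lem:amp}
Fix $n,m,q$ and $\chi$. If $F_k=O(q^{kE})$ as $k\to\infty$, then $|F_1|\le2^{n+m+1}q^E$. If $a>E$ and $F_k+q^{ka}=O(q^{kE})$, then $|F_1+q^a|\le2^{n+m+1}q^E$.
\end{lem}

\begin{proof}
Apply the trace formula to $U'_\nu/\Sigma_\nu$ with $\nu=nx+my$. It gives $F_k=\sum_ic_i\gamma_i^k$, with distinct $\gamma_i$ and nonzero integers $c_i$. As in the proof of Proposition~\ref{prop:cell}, the cohomology is dual to $\Tor$ of the shuffle algebra on $x$ and $y$. So $\sum_i|c_i|\le2^{n+m+1}$ by Corollary~\ref{cor:betti}.

The poles of $\sum_kF_ku^k$ are the $\gamma_i^{-1}$, so the first hypothesis forces $|\gamma_i|\le q^E$ for all $i$. The second forces the same, except for one term with $\gamma_i=q^a$ and $c_i=-1$.
\end{proof}

From now on, implied constants may depend on $n$, $m$ and $d$, but not on $q$.

Put $\chi_g(f)=\chi(\cR(f,g))$. Up to the sign $\chi(-1)^{\deg f\deg g}$, this is a Dirichlet character modulo $g$, which is principal only if $g$ is a $d$th power. When it is not principal, its sum over the monic polynomials of any degree $\ge\deg g$ vanishes. Euler products give
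\begin{equation}\label{eq:ratio}
\sum_{n\ge0}F_\chi(n,m,q)u^n=\sum_g\frac{L(u,\chi_g)}{L(u^2,\chi_g^2)},
\end{equation}
where $g$ runs over the monic square-free polynomials of degree $m$. We first record the elementary bound quoted in the introduction.

\begin{prop}\label{prop:weil}
We have $|F_\chi(n,m,q)|\le2^{n+m+1}q^E$, where $E=(n+5m-1)/4$ if $d\ge3$ and $E=(3m+1)/2$ if $d=2$.
\end{prop}

\begin{proof}
By Weil's theorem, the $L$-function of a nonprincipal character modulo $g$ is a polynomial of degree less than $m$ whose inverse roots have absolute value at most $\sqrt q$. For $d\ge3$, the $n$th coefficient of each term of \eqref{eq:ratio} is therefore $O(q^{(n+m-1)/4})$. For $d=2$ we have
\[L(u^2,\chi_g^2)^{-1}=(1-qu^2)\prod_{P\mid g}(1-u^{2\deg P})^{-1},\]
so the coefficient is $O(q^{(m+1)/2})$. Sum over $g$ and apply Lemma~\ref{lem:amp}.
\end{proof}

We turn to the sieve. Define
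\[S_\nu=\sum\mu(f_2)\mu(g_2)\,\chi\bigl(\cR(f_1f_2^2,g_1g_2^2)\bigr),\]
summed over all monic $f_1,f_2,g_1,g_2$ of degrees $\nu_x,\nu_X,\nu_y,\nu_Y$. The sign part of the direct image of the constant sheaf under $\mathbb{A}^k\to\mathbb{A}^k/S_k$ has trace function $(-1)^k\mu$. The trace formula therefore gives
\[S_\nu=(-1)^{\nu_X+\nu_Y}\sum_j(-1)^{|\nu|+j}\operatorname{tr}(\mathrm{Frob}_q\mid M^j_\nu).\]
By M\"obius inversion, $F_\chi(n,m,q)=\sum_\nu S_\nu$. Here and below, $\nu$ runs over the degrees with $n(\nu)=n$ and $m(\nu)=m$.

Choose $r,r'\ge n+m$ with $n+r\equiv m+r'\equiv1\pmod d$. In $\sum_\nu S_{\nu+rx}$, summing over $g_1$ and $g_2$ first restricts $g=g_1g_2^2$ to be square-free. The sum of $\chi_g(f_1)$ over $f_1$ then vanishes. So $\sum_\nu S_{\nu+rx}=0$, and likewise $\sum_\nu S_{\nu+r'y}=0$. Consequently
\begin{equation}\label{eq:sieve}
F_\chi(n,m,q)=\sum_\nu\widetilde S_\nu,\qquad\text{where}\quad\widetilde S_\nu=S_\nu-q^{-r}S_{\nu+rx}-q^{-r'}S_{\nu+r'y}.
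\end{equation}

Up to sign, $\widetilde S_\nu$ is the alternating sum of the traces of Frobenius on the kernels and cokernels of the maps $\psi^j$. By Deligne's bound \cite[3.3.1]{Del80}, the source and the target of $\psi^j$ have weights at most $|\nu|+j$. Their dimensions are bounded by numbers of cells. Hence
\begin{equation}\label{eq:weight}
\widetilde S_\nu=O\bigl(q^{(|\nu|+J)/2}\bigr)\quad\text{if $\psi^j$ is an isomorphism for all $j>J$.}
\end{equation}
Both \eqref{eq:sieve} and \eqref{eq:weight} remain true if the term involving $r'$ is dropped and $\psi^j$ is replaced by $\st_x^r$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose $\psi^j$ is not an isomorphism. By Propositions~\ref{prop:cone}(1) and~\ref{prop:diag}, there are $i,i'\ge1$ with
\[j+i+i'-2\le\nu_X+\nu_Y+\kappa(\min(\nu_x+i,\nu_y+i')).\]
The function $\kappa$ is nondecreasing and increases by at most one at each step. So $j\le\nu_X+\nu_Y+\kappa(\min(\nu_x,\nu_y)+1)$. Since $|\nu|+\nu_X+\nu_Y=n+m$, \eqref{eq:weight} gives
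\begin{equation}\label{eq:term}
\widetilde S_\nu=O\bigl(q^{(n+m+\kappa(\min(\nu_x,\nu_y)+1))/2}\bigr).
\end{equation}
We have $\min(\nu_x,\nu_y)\le m$ and $\kappa(m+1)\le2m/d+1$. The first assertion now follows from Lemma~\ref{lem:amp}.

Now let $n=m=ad$. If $\nu_X+\nu_Y>0$, then $\min(\nu_x,\nu_y)\le n-2$. Since $\kappa(n-1)=2a-1$, these terms are $O(q^{n+a-1/2})$ by \eqref{eq:term}.

It remains to compute the term $\nu=nx+ny$. For $n'\ge n$, only the $d$th powers $g_1=G^d$ contribute to $S_{n'x+ny}$. With $\varphi$ the Euler function of $\mathbb{F}_q[t]$, we obtain
\[S_{n'x+ny}=q^{n'}\sum_{\deg G=a}\frac{\varphi(G)}{q^a}=q^{n'+a}(1-q^{-1}).\]
The same formula holds with the colors exchanged. The three terms of $\widetilde S_\nu$ thus have the same absolute value, and $\widetilde S_\nu=-q^{n+a}(1-q^{-1})$. Therefore $F_\chi(n,n,q)=-q^{n+a}+O(q^{n+a-1/2})$, and Lemma~\ref{lem:amp} completes the proof.
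\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\sigma=\epsilon$ in \eqref{eq:phi}. Take $\omega=1/d$ for part (1) and $\omega=1/(8d\epsilon)$ for part (2). By Proposition~\ref{prop:pp} or~\ref{prop:general}, $e=\ex(\fK)$ is finite. There are finitely many choices of $\zeta$, so $e$ is bounded in terms of $d$ and $\epsilon$. Note that $\phi(x)=2\epsilon-\frac12\le1$.

Suppose first that $\phi(y)\le1$. If $\psi^j$ is not an isomorphism, Proposition~\ref{prop:cone}(1) gives
\[j\le e+\phi(\nu)+i(\phi(x)-1)+i'(\phi(y)-1)+2\le\phi(\nu)+e+2.\]
Suppose instead that $\phi(y)>1$. Then $\ex(\fK')\le e$ by \eqref{eq:free} and Lemma~\ref{lem:tools}(3). By Proposition~\ref{prop:cone}(2), the same bound on $j$ holds whenever $\st_x^r$ is not an isomorphism.

In either case, \eqref{eq:sieve} and \eqref{eq:weight} give $F_\chi(n,m,q)=O(q^E)$ with
\[E=\tfrac12\bigl(|\nu|+\phi(\nu)+e+2\bigr)=(\tfrac14+\epsilon)n+(\tfrac34+\omega)m+\tfrac e2+1.\]
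Apply Lemma~\ref{lem:amp}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
Take $n=m$ divisible by $d$ and let $q\to\infty$. Theorem~\ref{thm:A} gives $(1+\frac1d)n\le(s+s')n+C$. Letting $n\to\infty$, we get $s+s'\ge1+\frac1d$.

For the other inequality, take $m=2$ if $d\ne4$ and $m=3$ if $d=4$. For square-free $g$ of degree $m$, the character $\chi_g^2$ is then primitive and nontrivial on constants. So $L(u,\chi_g^2)$ has degree $m-1$, and all its roots lie on $|u|=q^{-1/2}$. It has the form $1+a_gu$ when $m=2$. When $m=3$ the character $\chi_g^2$ is quadratic, and the form is $1+a_gu+qu^2$. In both cases, different values of $a_g$ give coprime polynomials.

Group the terms of \eqref{eq:ratio} according to $a_g$. Each group has a numerator of degree at most $m-1$ with positive constant term, and a denominator of degree $2(m-1)$. So it has a pole on $|u|=q^{-1/4}$, and no other group has this pole. Hence
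\[\limsup_{n\to\infty}|F_\chi(n,m,q)|^{1/n}=q^{1/4}.\]
The hypothesis now gives $q^{1/4}\le Cq^s$ for arbitrarily large $q$, so $s\ge\frac14$. The last assertion follows by writing $sn+s'm=s(n-m)+(s+s')m$.
\end{proof}

\end{document}
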